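\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{obs}{Observation}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tc}{{\mathcal C}_{\rm tot}}
\newcommand{\nc}{{\mathcal N}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Total Curvature and Isotopy in Hadamard Manifolds]
{Total Curvature and Isotopy of Graphs and Knots in Hadamard Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F\'ary--Milnor theorem is known to hold for knots in a Hadamard
$3$-manifold $X$. Its extension to graphs, and its refinements beyond
$4\pi$, rest on linear height functions, which $X$ does not have. We
give a method that does without them. We prove that a connected
bridgeless graph in $X$ is unknotted if its cone total curvature, or
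its net total curvature, is less than $4\pi$. We then prove that if a
prime knot in $X$ has total curvature less than $6\pi$, its double
branched cover is a graph manifold. Both constants are sharp. The
proofs produce a point through which almost every exponential plane
meets the graph at least four times, respectively six times. This
supplies the second hull in Hadamard manifolds that Cantarella,
Kuperberg, Kusner and Sullivan asked for. The statement about six
crossings appears to be new even in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction: Curvature and Hulls}\label{intro}

F\'ary \cite{Fa} and Milnor \cite{M} proved that a nontrivial knot in
$\R^3$ has total curvature at least $4\pi$. Milnor's proof counts the
local maxima of linear functions, and it shows more: total curvature
below $6\pi$ forces the bridge number to be at most two. Gulliver and
Yamada \cite{GY2,GY3} carried this count over to graphs. They
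introduced the net total curvature, and proved that a theta graph in
$\R^3$ of net total curvature less than $4\pi$ is unknotted.

Now let $X$ be a \emph{Hadamard $3$-manifold}: complete, simply
connected, and of nonpositive sectional curvature. The bound $4\pi$
for knots in $X$ is due to Alexander and Bishop \cite{AB} and to
Schmitz \cite{Sc}. Proofs by minimal surfaces were given later in
\cite{CG} and, for CAT(0) spaces, in \cite{St}. To our knowledge there
has been no such theorem for graphs in $X$, and no condition on a knot
type was known to force total curvature $6\pi$ in $X$. We obtain both,
in Theorems \ref{graphthm} and \ref{knotthm} below.

\vspace{2mm}
\centerline{\bf Total Curvature of a Graph}
\vspace{2mm}

A \emph{graph} $\Gamma\subset X$ is finite and embedded. Its edges are
$C^2$ up to their endpoints, and at each vertex the unit tangent
vectors $T_1,\dots,T_d$ pointing into the edges are distinct. A $C^2$
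knot is regarded as a graph without vertices. A \emph{node} is a
vertex of valence at least three, and a \emph{bridge} is an edge lying
on no cycle. We call $\Gamma$ \emph{unknotted} if it lies on a tame
sphere, and \emph{knotted} otherwise. In particular, a graph that is
not abstractly planar is knotted.

\begin{defi}[\cite{GY1,GY2}]
With $\av$ denoting the mean over unit vectors $e$, put
\[
{\rm tc}(q)=\max_{|u|=1}\sum_{i=1}^d\Big(\frac\pi2-\angle(T_i,u)\Big),
\qquad
{\rm nc}(q)=\pi\av\Big[\sum_{i=1}^d{\rm sgn}\langle T_i,e\rangle\Big]^+ .
\]
The \emph{cone total curvature} of $\Gamma$ is
$\tc(\Gamma)=\sum_q{\rm tc}(q)+\int|\vec k|\,ds$, summed over the
vertices and integrated over the edges. The \emph{net total curvature}
$\nc(\Gamma)$ is defined in the same way from ${\rm nc}$.
\end{defi}

For a closed curve, both equal the usual total curvature.

\begin{obs}\label{tcnc}
$\tc(\Gamma)\le\nc(\Gamma)$.
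\end{obs}

Indeed, $\frac\pi2-\angle(T,u)=\frac\pi2\av\big({\rm sgn}\langle
T,e\rangle\,{\rm sgn}\langle u,e\rangle\big)$. Hence ${\rm tc}(q)$ is
at most $\frac\pi2\av|\sum_i{\rm sgn}\langle T_i,e\rangle|$, which
equals ${\rm nc}(q)$ because the sum is odd in $e$. So a bound on
$\tc$ is the weaker hypothesis. It is the one that controls the
density of soap films in \cite{GY1}.

\vspace{2mm}
\centerline{\bf Hulls in a Hadamard Manifold}
\vspace{2mm}

Cantarella, Kuperberg, Kusner and Sullivan \cite{CKKS} say that a point
of $\R^3$ is in the $j$-th hull of a knot if every plane through it
cuts the knot at least $2j$ times. They proved that a nontrivial knot
has nonempty second hull. They asked for a version of this in Hadamard
manifolds, and for topological conditions that force a nonempty third
hull. Izmestiev \cite{Iz} has since found lower bounds for torus
links.

We use the surfaces $\exp_p(e^\perp)$ as planes through $p\in X$. Let
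$T_1,\dots,T_d$ be the unit tangents of $\Gamma$ leaving $p$, so that
$d=2$ inside an edge and $d=0$ if $p\notin\Gamma$. For unit vectors
$e,u\in T_pX$, let $n(e)$ be the number of points of
$\Gamma\setminus\{p\}$ on $\exp_p(e^\perp)$. Let $d(e,u)$ be the number
of $i$ with $\langle T_i,e\rangle\langle u,e\rangle>0$. Then
$n(e)+d(e,u)$ counts the crossings after the plane has been pushed
slightly off $p$ towards $u$.

\begin{defi}
A point $p$ is in the \emph{$j$-th hull} of $\Gamma$ if, for some $u$,
we have $n(e)+d(e,u)\ge 2j$ for almost all $e$.
\end{defi}

Planes through different points of $X$ can intersect in complicated
ways, so the Euclidean proof does not apply directly. We work instead
in each tangent space separately. There the knotting of
$\exp_p^{-1}(\Gamma)$ is localized in a convex set, its \emph{core},
and Brouwer's theorem gives a point $p$ whose core contains the origin.
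The core, and the operation of clipping used in section \ref{cuts}, are
adapted from \cite{CKKS}. We do not treat graphs with bridges, nor the
cases of equality.

\section{Some Integral Geometry and a Fixed Point}\label{fixed}

The first lemma is a form of the inequality between cone angle and
total curvature; compare \cite{Fa,EWW,CG,GY1}.

\begin{lem}\label{visual}
If the $j$-th hull of $\Gamma$ is nonempty, then $\tc(\Gamma)\ge2\pi j$.
\end{lem}

\begin{proof}
Let $p$ be in the hull, and make it a vertex if it lies on $\Gamma$.
Let $r$ be the distance from $p$, and let $\theta$ be the angle between
$\nabla r$ and the tangent of an oriented edge. Hessian comparison
gives $(\cos\theta)'\ge r^{-1}\sin^2\theta-|\vec k|\sin\theta$. As
$\theta$ is locally Lipschitz, it follows that
\[
r^{-1}\sin\theta\le|\vec k|-\theta'\quad\text{almost everywhere.}
\]
By Rauch's theorem, the left side bounds the speed of the radial
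projection of the edge to the unit sphere of $T_pX$. Integrate along
each edge. An end at a vertex $q\ne p$ with inward tangent $T$
contributes $\frac\pi2-\angle(T,-\nabla r)$, and an end at $p$
contributes $-\frac\pi2$. By Crofton's formula,
\[
\pi\av n(e)\le\tc(\Gamma)-{\rm tc}(p)-\frac{\pi}{2}d ,
\]
where ${\rm tc}(p)=0$ if $p\notin\Gamma$. Also
$\pi\av d(e,u)=\sum_i(\pi-\angle(T_i,u))\le\frac\pi2d+{\rm tc}(p)$.
Add the two inequalities.
\end{proof}

We regard $X\cup\{\infty\}$ and $\R^3\cup\{\infty\}$ as $S^3$, so that a
plane becomes a sphere.

\begin{defi}
Fix an integer $k$. A \emph{cut} is a tame sphere that misses the
vertices of $\Gamma$ and crosses $\Gamma$ transversally in at most $k$
points, its \emph{punctures}. A \emph{choice of small sides} selects
one of the two sides of each cut. The choice must be invariant under
isotopy through cuts, and a side disjoint from $\Gamma$ must be small.
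For $\Gamma\subset\R^3$, the \emph{core} is the complement of the union
of all small open half-spaces.
\end{defi}

Such choices are analogous to the tangles of \cite{RS}. The core is a
closed convex subset of the convex hull of $\Gamma$. No plane which is
a cut can meet the core: a slight translate of it would put that point
of the core on the small side. For $\Gamma\subset X$, let
$K(p)\subset T_pX$ be the core of $\exp_p^{-1}(\Gamma)$.

\begin{lem}[Fixed Point Lemma]\label{brouwer}
Suppose that $K(p)\neq\emptyset$ for all $p\in X$, and that
$K(p)\ne\{0\}$ whenever $p$ is a vertex. Then there are $p$ and $u$
such that $n(e)+d(e,u)>k$ for almost all $e$.
\end{lem}

\begin{proof}
Suppose that $0\notin K(p)$ for every $p$. Then each $T_pX$ has a small
half-space $\{\langle x,e\rangle>-c\}$ with $c>0$. Trivialize $TX$ by an
orthonormal frame. By transversality, the same half-space is small at
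all points $q$ near $p$, so $\langle x,e\rangle<0$ on $K(q)$. A
partition of unity now gives a continuous vector field $\xi$ with
$\langle x,\xi(p)\rangle<0$ for all $x\in K(p)$. It has no zeros, since
$K(p)\ne\emptyset$.

Take a geodesic ball containing $\Gamma$ in its interior. The ball is
convex, so its outward normal $\nu$ also satisfies
$\langle x,\nu(p)\rangle<0$ on $K(p)$. Hence $\xi$ never points in the
direction $-\nu$ along the boundary, contradicting Brouwer's theorem.
So $0\in K(p)$ for some $p$.

If $p$ is not a vertex, almost every plane through $0$ is transverse to
the graph, and so has more than $k$ punctures. If $p$ is a vertex,
$K(p)$ contains $\varepsilon u$ for some unit vector $u$ and all small
$\varepsilon>0$. For almost every $e$ and small $\varepsilon$, the plane
$\varepsilon u+e^\perp$ is transverse to the graph and has
$n(e)+d(e,u)$ punctures. This number must exceed $k$.
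\end{proof}

It remains to prove that cores are nonempty, which is a Euclidean
problem. We say that finitely many cutting planes are in \emph{general
position} if no two are parallel, and the line common to any two of
them misses $\Gamma$ and lies in no third.

\begin{lem}\label{helly}
If the core of $\Gamma\subset\R^3$ is empty, then $\R^3$ is covered by
small half-spaces $H_i=\{\ell_i>0\}$, $1\le i\le r$, in general
position, where $r=3$ or $4$. The affine functions $\ell_i$ may be
chosen so that $(\ell_1,\dots,\ell_r)$ maps $\R^3$ onto
$\{\sum\ell_i=1\}$.
\end{lem}

\begin{proof}
By compactness and Helly's theorem there is a minimal cover by $r\le4$
small half-spaces. By Farkas' lemma and minimality, we may scale the
$\ell_i$ so that $\sum\ell_i=1$, and they satisfy no other relation. If
$r=2$, replace $\ell_1$ by the two functions
$\frac12(\ell_1\pm\varepsilon f)$, with $f$ linear and independent of
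$\ell_1$. Small translations of the planes, followed by rescaling, then
give general position.
\end{proof}

\section{Spheres with Two or Three Punctures}\label{cuts}

In this section and the next, $k=3$ and $\Gamma$ is connected and
bridgeless. A cut then has $0$, $2$ or $3$ punctures, and the part of
$\Gamma$ on each side is connected or empty.

For a side $B$, let $\Gamma_B$ be the graph obtained by keeping
$\Gamma\cap B$ and coning off the punctures in the other side. Call $B$
\emph{knotted} if $\Gamma_B$ is knotted. Call $B$ \emph{trivial} if
$\Gamma\cap B$ is empty or $(B,\Gamma\cap B)$ is the cone on its
boundary.

\subsection{Sums}

\begin{lem}\label{sum}
$\Gamma$ is unknotted if and only if neither side of a given cut is
knotted. A side meeting $\Gamma$ in a tree is either trivial or
knotted. A side containing a knotted side is knotted.
\end{lem}

\begin{proof}
We may assume that the cut $S$ has punctures. Suppose $\Gamma$ lies on
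a sphere $\Sigma$ transverse to $S$. As there is no bridge, no circle
of $\Sigma\cap S$ carries exactly one puncture, so one circle carries
them all. Every other circle bounds a disk in $S$ without punctures.
Surger $\Sigma$ along an innermost such disk, and keep the component
containing $\Gamma$. Eventually $\Sigma\cap S$ is a single circle. So
the part of $\Gamma$ on each side lies on a properly embedded disk, and
neither side is knotted.

Conversely, if neither side is knotted, this argument applied to the
two coned graphs gives such a disk on each side. Their boundaries can
be matched, since a circle through two or three given points of a
sphere is unique up to isotopy. This proves the first assertion. A tree
lying on such a disk is a cone, which gives the second. For the third,
apply the first to the coned graph of the larger side.
\end{proof}

\subsection{Marked graphs}

\begin{defi}
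A \emph{marked graph} is a knotted graph of one of the following three
types, with small sides as indicated.
\begin{itemize}
\item[(I)] A knot, with a homomorphism $\rho$ of its group having
nonabelian image. A side is small if $\rho$ maps its group to an
abelian group.
\item[(II)] A theta graph whose cycles are unknotted, with nodes
labelled $v_1,v_2$. A side without nodes is small. If a cut separates
the nodes, the side of $v_1$ is small when it is trivial, and otherwise
the side of $v_2$ is small.
\item[(III)] A graph, neither a circle nor a theta graph, for which
every cut has a trivial side. The small side is the trivial one.
Equivalently, it is the side containing no node, or only one node, of
valence three.
\end{itemize}
\end{defi}

In type (I), an abelian image of the group of a side is generated by a
meridian. By van Kampen's theorem, the two sides of a cut cannot both
be small. In type (II), a side meeting $\Gamma$ in a single arc is
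trivial, by Lemma \ref{sum} applied to a cycle. In all three types a
small side meets $\Gamma$ in at most an arc or a tripod, and the
opposite side is knotted.

\begin{lem}\label{minimal}
A knotted connected bridgeless graph has a subgraph which can be marked
so that every cut has a small side.
\end{lem}

\begin{proof}
Pass to a minimal knotted connected bridgeless subgraph, again called
$\Gamma$. If it is a theta graph, it is of type (II).

Suppose it is a knot. If the knot is prime, let $\rho$ be the identity.
Otherwise, let $E$ be the exterior of a prime summand, embedded in the
exterior of $\Gamma$ and bounded by a swallow-follow torus. This torus
belongs to the JSJ decomposition \cite{Bu}, so the annulus defined by
any cut with two punctures can be isotoped off it. Let $\rho$ be the
identity on $\pi_1(E)$. On the group of the rest of the exterior, let
it be the map to the first homology group, which is $\pi_1(\partial E)$.
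Then the side not containing $E$ is small.

In the remaining case, take a cut with punctures, and let $B$ be a
knotted side. In the other side $B'$, choose a subtree $Y$ of $\Gamma$
whose leaves are the punctures. The subgraph $(\Gamma\cap B)\cup Y$ is
connected and bridgeless, and is knotted by Lemma \ref{sum}. By
minimality, $\Gamma\cap B'=Y$. If $B'$ were knotted too, both sides
would be trees, and $\Gamma$ would be a circle or a theta graph. So
$B'$ is trivial, and $\Gamma$ is of type (III).
\end{proof}

\subsection{Clipping}

Let $\Gamma\subset\R^3$ be marked, and let $H,H_1,\dots,H_s$ be small
half-spaces in general position, with boundary planes $P,P_1,\dots,P_s$.
Suppose that $H$ meets $\Gamma$. Let $v$ be the node of $\Gamma\cap H$
if there is one, and otherwise one of the two punctures. Suppose that
$m\in P$ is a generic point lying on the same side as $v$ of every
$P_i$. To \emph{clip} $H$ at $m$ is to replace $\Gamma\cap H$ by the
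segments joining $m$ to the punctures. The result $\Gamma^*$ misses $H$,
and $P_1,\dots,P_s$ are in general position with respect to it. If $H$
misses $\Gamma$, clipping does nothing.

\begin{lem}[Clipping Lemma]\label{clip}
$\Gamma^*$ is a marked graph of the same type as $\Gamma$, and
$H_1,\dots,H_s$ are small for it.
\end{lem}

\begin{proof}
Let $H'$ be one of the $H_i$, with plane $P'$. A new segment crosses
$P'$ once if $P'$ separates its ends, and otherwise not at all. So no
edge gains crossings, $P'$ is still a cut, and no node changes sides of
$P'$. The planes $P,P'$ divide $\R^3$ into four \emph{quadrants}. Each
becomes a ball when $\infty$ is added.

\emph{Type} (III). One trivial side has been replaced by another, so
the topological type of the embedding is unchanged. Smallness is
determined by the nodes.

\emph{Type} (I). The group of $\Gamma^*$ is the group of the side
opposite to $H$, on which $\rho$ has nonabelian image. This gives the
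marking. The new arc meets the line $P\cap P'$ at most once, so it does
not separate the half-plane $P\cap H'$. Hence
$\pi_1(H'\setminus\Gamma^*)$ is generated by loops in
$H'\setminus\overline H$, and its image is abelian.

\emph{Type} (II). The graph $\Gamma^*$ is knotted because the side
opposite to $H$ is knotted. Its cycles are summands of unknots, and so
are unknotted. If $H'$ contains no node, it is small. Otherwise $P'$
crosses each edge once, and we must show that clipping does not affect
whether the $v_1$ side of $P'$ is trivial. Push the new segments
slightly into $H$.

If $\Gamma\cap H$ is an arc, it meets each quadrant of $H$ in at most
one arc. That arc is trivial before and after clipping, so nothing
changes.

Suppose instead that $\Gamma\cap H$ is a tripod with node $v$. Let $w$
be the other node, and let $V,W$ be the opposite quadrants containing
$v,w$. Let $t$ be the number of legs of the tripod that cross $P'$;
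this number is unchanged by clipping. The third quadrant inside $H$
meets the graph in $t$ arcs, and the fourth quadrant, outside $H$, in
$3-t$ arcs. A cut can be isotoped across a quadrant containing at most
one such arc.

If $t\le1$, then $P'$ is isotopic to $\partial W$. Clipping does not
change $W$, which settles the case $w=v_1$. If $v=v_1$, then $H$ is
trivial, so clipping does not change the type of the complement of $W$
either.

If $t\ge2$, then $P'$ is isotopic to $\partial V$, and $P$ to
$\partial W$. If $v=v_1$, then $V$ lies in the trivial side $H$, and so
is trivial, before and after clipping. If $w=v_1$, then $W$ is knotted
because $H$ is small. So the side of $P'$ containing $W$ is knotted,
before and after clipping.
\end{proof}

\section{Isotopy of Graphs}\label{graphs}

\begin{pro}\label{core}
Let $K$ be the core of a marked graph $\Gamma\subset\R^3$.
\begin{itemize}
\item[(a)] $K\ne\emptyset$.
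\item[(b)] Suppose that $0$ is a vertex, that $\Gamma$ consists of
radial segments near $0$, and that $0$ is not on a segment joining two
other nodes. Then $K\neq\{0\}$.
\end{itemize}
\end{pro}

\begin{proof}
A small half-space contains at most one node, of valence three. So $K$
contains every node of valence at least four. Given five nodes, Radon's
theorem divides them into two sets whose convex hulls have a common
point. That point is in $K$, since a half-space containing it contains
a node from each set. One of the sets has at most two elements.

These remarks prove (a) unless $\Gamma$ is a circle, a theta graph, or
a trivalent graph with four nodes. They also prove (b) if $\Gamma$ is
not abstractly planar. For then, by Kuratowski's theorem, $\Gamma$ has
five nodes other than $0$, or a node other than $0$ of valence at least
four.

In the remaining cases we clip finitely many half-spaces in turn. We
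always take $m$ in the complement of the half-spaces already used, so
that the graph stays outside them. When the half-space being clipped
meets the graph in an arc, this is possible with $m$ near a puncture.

{\bf Proof of (a).} Suppose $K=\emptyset$, and take the cover of Lemma
\ref{helly}. Clip any unused half-space which contains no node, or
which shares its node with another unused half-space. In the second
case a suitable $m$ exists, because $(\ell_1,\dots,\ell_r)$ takes all
values with sum $1$. Continue as long as possible. At every stage the
graph is covered by the unused half-spaces, which are small by Lemma
\ref{clip}. So at the end they correspond one-to-one with the nodes.
For a circle this is absurd.

For a theta graph, we are left with $\Gamma\subset H\cup H'$, where
$v_1\in H$ and $v_2\in H'$. The quadrant outside both half-spaces
misses $\Gamma$. So the knotted side opposite to $H'$ is equivalent to
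the quadrant $H\setminus H'$. But this quadrant lies in the trivial
side $H$, contradicting Lemma \ref{sum}.

For four nodes, $r=4$ and each $H_i$ meets $\Gamma$ in a tripod at its
own node $v_i$. An edge from $v_i$ to $v_j$ meets no other half-space,
so it passes through three cells of the arrangement of planes: first
the cell lying only in $H_i$, then the cell lying only in $H_i$ and
$H_j$, then the cell lying only in $H_j$. If $v_i,v_j$ were joined by
two edges, $\partial(H_i\cup H_j)$ would be a cut with two nodes on
each side, which is impossible in type (III). So $\Gamma$ is the
complete graph on four nodes. It meets each cell in at most an arc or a
tripod, and each cell is therefore trivial.

Now consider the straight tetrahedral graph whose $i$-th vertex has
$\ell_i=4$ and $\ell_j=-1$ for $j\neq i$. It meets the same cells and
walls in the same way. Matching the crossing points in the walls, and
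then coning in each cell, gives a homeomorphism of $S^3$ carrying it to
$\Gamma$. So $\Gamma$ is unknotted, a contradiction.

{\bf Proof of (b).} Suppose that $\Gamma$ is abstractly planar and
$K=\{0\}$. Choose finitely many small half-spaces in general position
whose complements intersect in a polytope $Q$ so small that
$\Gamma\cap Q$ is radial. The origin is interior to $Q$, since cuts
miss vertices.

If some unused half-space contains a node $v$, follow a generic segment
from $v$ into the interior of $Q$. The segment enters no half-space of
the family that does not contain $v$. Let $m$ be the first point at
which it leaves an unused half-space, and clip that half-space at $m$.
If no unused half-space contains a node, clip any one of them. We end
with a marked graph $\Gamma^*\subset Q$, which is the union of radial
segments and a subset of $\partial Q$.

Every cycle of $\Gamma^*$ bounds a disk whose interior misses
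$\Gamma^*$. For a cycle in $\partial Q$, take a disk outside $Q$. A
cycle through $0$ bounds the cone over a path in $\partial Q$; push the
interior of this cone slightly sideways, off the other radial segments.
By a theorem of Wu \cite{Wu}, an abstractly planar graph in which every
cycle bounds such a disk is unknotted. This is a contradiction.
\end{proof}

\begin{thm}\label{graphthm}
Let $\Gamma$ be a connected bridgeless graph in a Hadamard
$3$-manifold.
\begin{itemize}
\item[(i)] Suppose that each edge is geodesic near its endpoints, and
that no geodesic contains three vertices. If $\Gamma$ is knotted, its
second hull is nonempty. In particular, every nontrivial $C^2$ knot has
nonempty second hull.
\item[(ii)] If $\tc(\Gamma)<4\pi$, or if $\nc(\Gamma)<4\pi$, then
$\Gamma$ is unknotted.
\end{itemize}
\end{thm}

\begin{proof}
(i) Passing to a subgraph can only shrink the hull, so by Lemma
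\ref{minimal} we may assume that $\Gamma$ is marked and that every cut
has a small side. Proposition \ref{core} applies to
$\exp_p^{-1}(\Gamma)$ for each $p$, and part (b) applies when $p$ is a
vertex. Lemma \ref{brouwer}, with $k=3$, gives a point of the second
hull.

(ii) By Observation \ref{tcnc}, we may assume $\tc(\Gamma)<4\pi$.
Sufficiently fine inscribed geodesic polygonal graphs are isotopic to
$\Gamma$, and their cone total curvatures converge to $\tc(\Gamma)$.
After a small perturbation of the vertices, such a graph satisfies the
hypotheses of (i) and still has $\tc<4\pi$. By Lemma \ref{visual} its
second hull is empty, so it is unknotted.
\end{proof}

For theta graphs in $\R^3$, part (ii) recovers the unknotting theorem
of \cite{GY2}. The constant $4\pi$ cannot be raised in any $X$, as is
shown by small trefoils close to a doubly covered circle.

\section{The Third Hull of a Knot}\label{third}

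Let $\Gamma$ now be a prime knot, and let $M$ be the double cover of
$S^3$ branched over $\Gamma$. Then $M$ is an irreducible rational
homology sphere \cite{KT}. We assume that $M$ is not a graph manifold.
By geometrization, its JSJ decomposition then has a hyperbolic piece
$N$, possibly $N=M$. In particular $M$ is aspherical, and $G=\pi_1(M)$
is torsion free.

Call the components of $M\setminus{\rm int}\,N$ \emph{branches}. Call a
subgroup of $G$ \emph{elementary} if it is cyclic or conjugate into the
group of a branch. The group $G$ is hyperbolic relative to the branch
groups \cite{Da}. We use the following consequence \cite{Os}: each
nontrivial elementary subgroup lies in a unique maximal one, and the
maximal ones are their own normalizers. Thus two elementary subgroups
with a nontrivial common element generate an elementary subgroup.

For $U\subset S^3$, write $\widetilde U$ for its preimage in $M$. Call
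$U$ \emph{small} if the fundamental group of each component of
$\widetilde U$ has elementary image in $G$. The next lemma is modelled
on Gromov's vanishing theorem for amenable covers \cite{Gr}.

\begin{lem}\label{three}
$S^3$ is not the union of three small open sets.
\end{lem}

\begin{proof}
Choose a loop for each conjugacy class of maximal elementary subgroups
that are not conjugates of branch groups; these subgroups are cyclic.
Form $Y$ from $M$ by attaching a cone to each such loop and to each
branch. The spaces coned off have $H_3=0$, so $H_3(M)\to H_3(Y)$ is
injective.

Let $\widehat M$ be the universal cover of $M$, and form $\widehat Y$
by attaching a cone to each lift of these spaces. The lifts are
contractible, so $\widehat Y$ is contractible, and $\widehat Y/G=Y$.
Each maximal elementary subgroup is the stabilizer of exactly one cone
point.

Suppose three small open sets cover $S^3$. The components of their
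preimages in $\widehat M$ form a cover whose nerve $Z$ has dimension at
most two. A partition of unity gives an equivariant map
$\widehat M\to Z$. The stabilizer of a simplex of $Z$ fixes its
vertices, and vertex stabilizers are elementary.

Send each vertex with nontrivial stabilizer to the cone point which
that stabilizer fixes. If a simplex has nontrivial stabilizer, all its
vertices go to the same cone point, and we send the whole simplex
there. Since $\widehat Y$ is contractible, the map extends
equivariantly over the remaining simplices. The composite
$\widehat M\to Z\to\widehat Y$ is equivariantly homotopic to the
inclusion, because $G$ acts freely on $\widehat M$. So $M\to Y$ factors
up to homotopy through the $2$-complex $Z/G$, and kills $H_3(M)$. This
is a contradiction.
\end{proof}

Take $k=4$. Every cut has a small side, as follows. A cut with no
punctures has a side missing $\Gamma$. A cut with two punctures lifts
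to a sphere, which bounds a ball. A cut with four punctures lifts to a
separating torus. If this torus is compressible, one of its sides is a
solid torus or lies in a ball. If it is incompressible, it can be
isotoped off $N$, and then one side lies in a branch. By Lemma
\ref{three}, the two sides of a cut cannot both be small. So we have a
choice of small sides.

\begin{pro}\label{core4}
For this choice, the core of $\Gamma\subset\R^3$ is nonempty.
\end{pro}

\begin{proof}
Otherwise take the cover $H_1,\dots,H_r$ of Lemma \ref{helly}. Adding a
small ball around $\infty$ to a half-space, or to the union of two,
does not affect smallness. So Lemma \ref{three} shows that $r=4$, and
it will suffice to find $j\ne1$ such that $H_1\cup H_j$ is small.

If $H_1$ misses $\Gamma$, then $\widetilde H_1$ consists of two balls,
and any $j$ will do. Otherwise, each puncture of $P_1=\partial H_1$
lies in some $H_j$ with $j\ne1$. For such a $j$, the preimage of
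$H_1\cap H_j$ is connected. By van Kampen's theorem, the image in $G$
of the group of $\widetilde H_1\cup\widetilde H_j$ is then generated by
the images $G_1$ and $G_j$ of the groups of $\widetilde H_1$ and
$\widetilde H_j$. If $G_1$ is trivial, we are done.

So assume $G_1\ne1$. Then $P_1$ has four punctures $a,b,c,d$, and after
a perturbation no three are collinear. Two of them, say $a$ and $b$,
lie in the same $H_j$. We may assume that the segments $ab$ and $cd$
are disjoint. For if they cross, the half-plane $P_1\cap H_j$ also
contains $c$ or $d$, and we use that point in place of $b$.

The preimage of $ab$ is an essential simple closed curve $\gamma$ on
the torus $\widetilde P_1$. It can be pushed into
$\widetilde H_1\cap\widetilde H_j$. If $\gamma$ is nontrivial in $G$,
then $G_1$ and $G_j$ share a nontrivial element, and $H_1\cup H_j$ is
small.

Suppose that $\gamma$ is trivial in $G$. Then $\widetilde P_1$ is
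compressible. Its side that is a solid torus or lies in a ball is
small, so it is $\widetilde H_1$. Since $G_1\ne1$ and $G$ is torsion
free, $\widetilde H_1$ is a solid torus whose group injects into $G$.
Thus $\gamma$ is a meridian. A two-string tangle whose double branched
cover is a solid torus is rational, and is determined by the slope of
the meridian \cite{Li}. So the two strings in $H_1$ can be isotoped,
within $\overline H_1$, onto the segments $ab$ and $cd$.

Let $\Gamma^*$ be the resulting knot, which is isotopic to $\Gamma$ and
misses $H_1$. For $i\ne1$, the two disjoint segments do not separate
the half-plane $P_1\cap H_i$. So $\pi_1(H_i\setminus\Gamma^*)$ is
generated by loops in $H_i\setminus\overline H_1$, where the knot has
not moved. Hence $H_2,H_3,H_4$ are small for $\Gamma^*$. As $H_1$
misses $\Gamma^*$, the union $H_1\cup H_2$ is small for $\Gamma^*$ as
well. This contradicts Lemma \ref{three} for $\Gamma^*$.
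\end{proof}

\begin{thm}\label{knotthm}
Let $\Gamma$ be a prime $C^2$ knot in a Hadamard $3$-manifold. If the
double branched cover of $\Gamma$ is not a graph manifold, then the
third hull of $\Gamma$ is nonempty, and the total curvature of $\Gamma$
is at least $6\pi$.
\end{thm}

\begin{proof}
Proposition \ref{core4} and Lemma \ref{brouwer} give a point through
which almost every plane meets $\Gamma$ more than four times. A
transverse plane meets a closed curve an even number of times, so the
point is in the third hull. Now apply Lemma \ref{visual}.
\end{proof}

\begin{rem}
For a hyperbolic knot, the double branched cover is a graph manifold
exactly when the knot is arborescent \cite{BS}. So in any Hadamard
$3$-manifold, a hyperbolic knot of total curvature less than $6\pi$ is
arborescent. The knot $8_{18}$ is hyperbolic and not arborescent, so
each of its configurations has nonempty third hull. Its bridge number
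is three. By \cite{M} it has configurations in $\R^3$, and hence small
configurations in any $X$, with total curvature arbitrarily close to
$6\pi$. The constant in Theorem \ref{knotthm} is therefore sharp.
\end{rem}

Theorem \ref{knotthm} says nothing about the torus knot $8_{19}$,
singled out in \cite{CKKS}, whose double branched cover is Seifert
fibered. We also leave open whether Theorem \ref{graphthm} extends to
graphs with bridges, such as the handcuff graph. For those graphs one
side of a cut may be disconnected, and the argument of Lemma
\ref{minimal} no longer applies.

\begin{thebibliography}{CKKS}

\bibitem[AB]{AB} S. Alexander and R. Bishop, \emph{The F\'ary--Milnor
theorem in Hadamard manifolds}, Proc. Amer. Math. Soc. {\bf 126}
(1998), 3427--3436.

\bibitem[BS]{BS} F. Bonahon and L. Siebenmann, \emph{New geometric
splittings of classical knots and the classification and symmetries of
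arborescent knots}, monograph, 2010.

\bibitem[Bu]{Bu} R. Budney, \emph{JSJ-decompositions of knot and link
complements in $S^3$}, Enseign. Math. {\bf 52} (2006), 319--359.

\bibitem[CKKS]{CKKS} J. Cantarella, G. Kuperberg, R. Kusner and J. M.
Sullivan, \emph{The second hull of a knotted curve}, Amer. J. Math.
{\bf 125} (2003), 1335--1348.

\bibitem[CG]{CG} J. Choe and R. Gulliver, \emph{Embedded minimal
surfaces and total curvature of curves in a manifold}, Math. Res. Lett.
{\bf 10} (2003), 343--362.

\bibitem[Da]{Da} F. Dahmani, \emph{Combination of convergence groups},
Geom. Topol. {\bf 7} (2003), 933--963.

\bibitem[EWW]{EWW} T. Ekholm, B. White and D. Wienholtz,
\emph{Embeddedness of minimal surfaces with total boundary curvature at
most $4\pi$}, Ann. of Math. {\bf 155} (2002), 209--234.

\bibitem[Fa]{Fa} I. F\'ary, \emph{Sur la courbure totale d'une courbe
gauche faisant un n\oe ud}, Bull. Soc. Math. France {\bf 77} (1949),
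128--138.

\bibitem[Gr]{Gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ.
Math. IH\'ES {\bf 56} (1982), 5--99.

\bibitem[GY1]{GY1} R. Gulliver and S. Yamada, \emph{Area density and
regularity for soap film-like surfaces spanning graphs}, Math. Z.
{\bf 253} (2006), 315--331.

\bibitem[GY2]{GY2} R. Gulliver and S. Yamada, \emph{Total curvature and
isotopy of graphs in $\R^3$}, arXiv:0806.0406.

\bibitem[GY3]{GY3} R. Gulliver and S. Yamada, \emph{Total curvature of
graphs after Milnor and Euler}, Pacific J. Math. {\bf 256} (2012),
317--357.

\bibitem[Iz]{Iz} I. Izmestiev, \emph{Hull numbers of torus links}, J.
Knot Theory Ramifications {\bf 15} (2006).

\bibitem[KT]{KT} P. K. Kim and J. Tollefson, \emph{Splitting
involutions of nonprime $3$-manifolds}, Michigan Math. J. {\bf 27}
(1980), 259--274.

\bibitem[Li]{Li} W. B. R. Lickorish, \emph{Prime knots and tangles},
Trans. Amer. Math. Soc. {\bf 267} (1981), 321--332.

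\bibitem[M]{M} J. Milnor, \emph{On the total curvature of knots}, Ann.
of Math. {\bf 52} (1950), 248--257.

\bibitem[Os]{Os} D. Osin, \emph{Elementary subgroups of relatively
hyperbolic groups and bounded generation}, Internat. J. Algebra Comput.
{\bf 16} (2006), 99--118.

\bibitem[RS]{RS} N. Robertson and P. Seymour, \emph{Graph minors X.
Obstructions to tree-decomposition}, J. Combin. Theory Ser. B {\bf 52}
(1991), 153--190.

\bibitem[Sc]{Sc} C. Schmitz, \emph{The theorem of F\'ary and Milnor for
Hadamard manifolds}, Geom. Dedicata {\bf 71} (1998), 83--90.

\bibitem[St]{St} S. Stadler, \emph{The structure of minimal surfaces in
{\rm CAT(0)} spaces}, J. Eur. Math. Soc. {\bf 23} (2021), 3521--3554.

\bibitem[Wu]{Wu} Y.-Q. Wu, \emph{On planarity of graphs in
$3$-manifolds}, Comment. Math. Helv. {\bf 67} (1992), 635--647.

\end{thebibliography}

\end{document}
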